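\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\PL}{Phragm\'{e}n-Lindel\"{o}f}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{The propagation of asymptotics\\ via the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of J. Jim\'enez-Garrido, J. Sanz and G. Schindl. Let $\M$ be a logarithmically convex sequence which admits a nonzero proximate order. If a holomorphic function is bounded in the proper subsectors of a sectorial region and has an $\M$-asymptotic expansion along one ray, then the expansion holds throughout the region. Our proof applies the maximum modulus principle to the remainders of the expansion, and needs neither a Borel-Ritt theorem nor auxiliary functions adapted to $\M$. It works for all logarithmically convex sequences of moderate growth, and we show that this last condition is also necessary.
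\end{abstract}

\section{Introduction}

A. Fruchard and C. Zhang~\cite{FZ} discovered that an asymptotic expansion of a bounded holomorphic function in a sector, in the sense of Poincar\'e or of Gevrey, only needs to be checked along one ray. Their work was carried over to several variables by A. Lastra, J. Mozo-Fern\'andez and J. Sanz~\cite{LMS}. In 2017, J. Jim\'enez-Garrido, J. Sanz and G. Schindl treated expansions whose remainders are controlled by a more general sequence $\M=(M_p)_{p\ge0}$, with $M_0=1$. Their main result reads as follows (the terminology is recalled in Section~\ref{sec.prelim}).

\begin{theo}[\cite{JSS}, Theorem 5.2]\label{theo.JSS}
Let $\M$ be logarithmically convex, with $M_{p+1}/M_p\to\infty$, and assume that it admits a nonzero proximate order. Let $f$ be holomorphic in a sectorial region $G$ and bounded in each proper subsector of $G$. If $\hat f$ is the $\M$-asymptotic expansion of $f$ in some direction in $G$, then it is the $\M$-asymptotic expansion of $f$ in $G$.
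\end{theo}

The proof in~\cite{JSS}, which is the only one we know of, reduces the problem to the case $\hat f=0$, as in~\cite{FZ}. The reduction requires a second function with expansion $\hat f$, and this is supplied by the generalized Borel-Ritt-Gevrey theorem of Sanz~\cite{Sanz}. The case $\hat f=0$ is then settled by a \PL\ argument, based on the holomorphic functions that L. S. Maergoiz~\cite{Maergoiz} associated with a proximate order. Both steps are confined to narrow sectors, so they have to be iterated.

Our purpose is to show that all these ingredients can be avoided. Let $R_p$ be the remainder of order $p$ of the expansion. In order to estimate it we look at $R_{kp}$, for a fixed large integer $k$, and only within a radius, depending on $p$, at which the first $kp$ terms of $\hat f$ are dominated by a geometric series. There $R_{kp}$ is bounded independently of $p$, and it vanishes to order $kp$ along the given ray. By the maximum modulus principle, a fraction $1/k$ of this order survives in the other directions of a prescribed subsector, whatever its opening. This yields the required estimate for $R_p$ with $M_{kp}^{1/k}$ in place of $M_p$, and these two numbers differ by at most a geometric factor.

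The tools we use are known. Truncating an asymptotic series at an order tied to $|z|$ is a classical device. Lemma~\ref{lemma.PL} is a variant of~\cite[Lemma~2]{FZ} and of~\cite[Lemmas~5.1 and~5.2]{LMS}, and its auxiliary function, the exponential of a quadratic polynomial in $\log z$, comes from those papers. Moderate growth was used to absorb the exponent lost in the three-lines theorem by V. Thilliez~\cite[Lemma~3.2.4]{Thilliez}, in a proof of Joris's theorem for Denjoy-Carleman classes which follows an argument of the MathOverflow user fedja. Truncation and propagation of smallness are also combined in the work of A. Belotto da Silva and A. Kiro~\cite{BK} on division. What we add is the observation that the estimate of Fruchard and Zhang can be applied to the remainders themselves, in shrinking sectors and with uniform constants, so that no reduction to the case $\hat f=0$ is needed.

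Section~\ref{sec.prelim} contains the definitions and the one inequality that we need from the hypothesis on proximate orders. The \PL\ estimate is proved in Section~\ref{sec.PL}. In Section~\ref{sec.main} we obtain Theorem~\ref{theo.JSS}, together with its extension to sequences of moderate growth, and we recover the \PL\ theorem of~\cite{JSS}. Section~\ref{sec.nec}, which is not needed for these results, shows that moderate growth cannot be dispensed with. None of the proofs relies on the works cited.

\section{Preliminaries}\label{sec.prelim}

Our notation mostly follows~\cite{JSS}. Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. We work in the Riemann surface $\Ri$ of the logarithm, whose points of argument $0$ are identified with the positive real numbers. For $d\in\R$ and $\gamma,r>0$ we have the sectors
$$
S(d,\gamma)=\{z\in\Ri:|\arg(z)-d|<\pi\gamma/2\},\qquad
S(d,\gamma,r)=\{z\in S(d,\gamma):|z|<r\}.
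$$
A \emph{sectorial region} $G=G(d,\gamma)$ is a domain contained in $S(d,\gamma)$ which, for each $\beta\in(0,\gamma)$, contains some sector $S(d,\beta,r)$. The \emph{directions in} $G$ are the numbers $\theta$ with $|\theta-d|<\pi\gamma/2$. A bounded sector $T$ is a \emph{proper subsector} of $G$, in symbols $T\ll G$, if its closure in $\Ri$ lies in $G$. We will also use the closed sectors
$$
\Delta(\alpha,r)=\{z\in\Ri:\ |z|\le r,\ 0\le\arg(z)/\alpha\le1\},\qquad \alpha\in\R\setminus\{0\},
$$
which lie between the directions $0$ and $\alpha$. Note that $\alpha$ may be negative.

\subsection{Log-convex sequences and asymptotic expansions}

Let $\M=(M_p)_{p\in\N_0}$ be a sequence of positive numbers with $M_0=1$, and put $m_p=M_{p+1}/M_p$. The sequence is \emph{logarithmically convex} if $(m_p)$ is nondecreasing. Throughout the paper,
\begin{center}
\textbf{$\M$ is logarithmically convex and $m_p$ tends to infinity.}
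\end{center}
For $p\in\N$ we write $\mu_p=M_p^{1/p}$. This is the geometric mean of $m_0,\dots,m_{p-1}$, so it is nondecreasing in $p$. Hence, for $N\in\N$,
\begin{equation}\label{eq.roots}
\mu_N\ge M_1,\qquad\text{and}\qquad M_n\le\mu_N^n\quad\text{for }0\le n\le N.
\end{equation}
The function associated with $\M$ is
$$
M(t)=\sup_{n\in\N_0}\log\frac{t^n}{M_n}\ge0,\qquad t>0.
$$
The quotient of two consecutive terms of $(t^n/M_n)_n$ is $t/m_n$. So the supremum is always attained, and
\begin{equation}\label{eq.attained}
e^{M(t)}=\frac{t^N}{M_N}\qquad\text{for }t=m_N.
\end{equation}

Given a function $f$ and a formal series $\hat f=\sum_{n\ge0}a_nz^n$, the \emph{remainders} are
$$
R_p(z)=f(z)-\sum_{n=0}^{p-1}a_nz^n,\qquad p\in\N_0.
$$

\begin{defi}
Let $f$ be holomorphic in a sectorial region $G$. For a set $E\subset G$, consider the condition that, for some $C,A>0$,
\begin{equation}\label{eq.defi}
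|R_p(z)|\le CA^pM_p|z|^p,\qquad z\in E,\quad p\in\N_0.
\end{equation}
We call $\hat f$ the \emph{$\M$-asymptotic expansion of $f$ in direction $\theta$} if this holds for some segment $E=(0,re^{i\theta}]$. We call it the \emph{$\M$-asymptotic expansion of $f$ in $G$}, and write $f\sim_\M\hat f$ in $G$, if it holds for every $E=T\ll G$, with constants depending on $T$. The functions having such an expansion in $G$ form the space $\tilde{\mathcal A}_\M(G)$.
\end{defi}

If~\eqref{eq.defi} holds in a segment $(0,re^{i\theta}]$, then $R_n(z)/z^n=a_n+R_{n+1}(z)/z^n$ tends to $a_n$ as $z\to0$ along it. Therefore
\begin{equation}\label{eq.coef}
|a_n|\le CA^nM_n,\qquad n\in\N_0.
\end{equation}

\subsection{Moderate growth and proximate orders}

\begin{defi}
The sequence $\M$ has \emph{moderate growth} if there is $B\ge1$ with $M_{p+q}\le B^{p+q}M_pM_q$ for all $p,q\in\N_0$.
\end{defi}

\begin{defi}
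A \emph{nonzero proximate order} is a nonnegative, continuous and piecewise continuously differentiable function $\rho(t)$, defined for large $t$, such that $\rho(t)\to\rho\in(0,\infty)$ and $t\rho'(t)\log t\to0$ as $t\to\infty$. The sequence $\M$ \emph{admits} $\rho(t)$ if $\rho(t)\log t-\log M(t)$ is bounded for large $t$, that is, if there are $a,b>0$ with
\begin{equation}\label{eq.admits}
a\,t^{\rho(t)}\le M(t)\le b\,t^{\rho(t)}\qquad\text{for large }t.
\end{equation}
\end{defi}

Sequences admitting a nonzero proximate order are known to have moderate growth~\cite[Remark~4.15]{JSSlog}. We prove directly the only consequence of either property that we need. The computation is the standard one relating $\M$ to $M(t)$; compare H. Komatsu~\cite[Proposition~3.6]{Komatsu}.

\begin{lemma}\label{lemma.seq}
Suppose that $\M$ has moderate growth, or that it admits a nonzero proximate order. Then, for every $k\in\N$,
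$$
H_k:=\sup_{p\in\N}\frac{\mu_{kp}}{\mu_p}<\infty.
$$
\end{lemma}

\begin{proof}
In the first case $M_{jp}\le B^{kp}M_{(j-1)p}M_p$ for $1\le j\le k$. So $M_{kp}\le B^{k^2p}M_p^k$, and $H_k\le B^k$.

In the second case put $V(t)=t^{\rho(t)}$. The derivative of $\log V(t)$ with respect to $\log t$ is $\rho(t)+t\rho'(t)\log t$, which tends to $\rho$. Hence $V(Ht)/V(t)\to H^\rho$ for every $H>0$. Fix $H>(kb/a)^{1/\rho}$. By~\eqref{eq.admits} we have $kM(t)\le M(Ht)$ for large $t$. For large $p$ we may take $t=m_{kp}/H$, and~\eqref{eq.attained} gives
$$
\Big(\frac{t^p}{M_p}\Big)^k\le e^{kM(t)}\le e^{M(Ht)}=\frac{(Ht)^{kp}}{M_{kp}}.
$$
Thus $\mu_{kp}\le H\mu_p$ for all but finitely many $p$.
\end{proof}

\section{Extension of power decay}\label{sec.PL}

The next lemma contains all the complex analysis in the proof of Theorem~\ref{theo.JSS}. It is important that the constant in the conclusion is the same as in the hypothesis, for every exponent and every radius.

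\begin{lemma}\label{lemma.PL}
Let $\alpha\ne0$ and $\tau,K,N>0$. Let $g$ be continuous in $\Delta(\alpha,\tau)$ and holomorphic in its interior. If $|g|\le K$ in $\Delta(\alpha,\tau)$ and $|g(x)|\le K(x/\tau)^N$ for $0<x\le\tau$, then
$$
|g(z)|\le K\Big(\frac{|z|}{\tau}\Big)^{N(1-\arg(z)/\alpha)},\qquad z\in\Delta(\alpha,\tau).
$$
\end{lemma}

\begin{proof}
Write $z=\tau e^\zeta$, where $\zeta=s+i\varphi$ ranges over the half-strip $s\le0$, $0\le\varphi/\alpha\le1$. For $\ep>0$ consider
$$
F(\zeta)=g(\tau e^\zeta)\exp\Big(-N\zeta-\frac{iN}{2\alpha}\zeta^2-\ep\zeta^2\Big),
$$
whose modulus is
$$
|F(\zeta)|=|g(\tau e^\zeta)|\,e^{-Ns(1-\varphi/\alpha)}\,e^{\ep(\varphi^2-s^2)}.
$$
The product of the first two factors is at most $K$ on each of the three sides $\varphi=0$, $\varphi=\alpha$ and $s=0$. Moreover, $F(\zeta)\to0$ as $s\to-\infty$, uniformly in $\varphi$. By the maximum modulus principle, $|F|\le Ke^{\ep\alpha^2}$ in the half-strip. It remains to fix $\zeta$ and let $\ep\to0$.
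\end{proof}

\section{Extension of asymptotic expansions}\label{sec.main}

We can now prove the main result, which contains Theorem~\ref{theo.JSS}.

\begin{theo}\label{theo.main}
Suppose that $\M$ admits a nonzero proximate order, or that it has moderate growth. Let $f$ be holomorphic in a sectorial region $G$ and bounded in every $T\ll G$. If $\hat f=\sum_{n\ge0}a_nz^n$ is the $\M$-asymptotic expansion of $f$ in a direction $\theta$ in $G$, then $f\sim_\M\hat f$ in $G$.
\end{theo}

\begin{proof}
After a rotation we may assume that $\theta=0$. Fix $T\ll G$. The arguments of the points of $T$ lie in a compact interval of directions in $G$. So there are directions $\alpha_-<0<\alpha_+$ in $G$ and an integer $k\ge2$ such that
\begin{equation}\label{eq.angles}
(1-1/k)\,\alpha_-\le\arg(z)\le(1-1/k)\,\alpha_+,\qquad z\in T.
\end{equation}
For small $r>0$, the set $D=\Delta(\alpha_-,r)\cup\Delta(\alpha_+,r)$ is contained in a proper subsector of $G$, and there are $C,A>0$ with
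\begin{equation}\label{eq.hyp}
|f|\le C\quad\text{in }D\cup T,\qquad\qquad |R_n(x)|\le CA^nM_nx^n\quad\text{for }0<x\le r,\ n\in\N_0.
\end{equation}
Enlarging $A$, we may assume that $2AM_1r\ge1$.

Fix $p\in\N$, and put
$$
N=kp,\qquad \tau=\frac1{2A\mu_N}.
$$
By~\eqref{eq.roots} and~\eqref{eq.coef} we have $\tau\le r$ and
\begin{equation}\label{eq.terms}
|a_nz^n|\le C\,2^{-n}(|z|/\tau)^n,\qquad 0\le n\le N.
\end{equation}
We claim that $|R_p(z)|\le4C(|z|/\tau)^p$ for every $z\in T$, and we consider two cases.

\begin{enumerate}
\item Let $|z|\ge\tau$. Then~\eqref{eq.hyp} and~\eqref{eq.terms} give directly
$$
|R_p(z)|\le C+C\sum_{n=0}^{p-1}2^{-n}(|z|/\tau)^n\le3C(|z|/\tau)^p.
$$

\item Let $|z|<\tau$. By~\eqref{eq.hyp} and~\eqref{eq.terms}, we have $|R_N|\le3C$ in both sectors $\Delta(\alpha_\pm,\tau)$, and
$$
|R_N(x)|\le C(A\mu_Nx)^N\le C(x/\tau)^N,\qquad 0<x\le\tau.
$$
We apply Lemma~\ref{lemma.PL} to $R_N$, with $K=3C$, in a sector $\Delta(\alpha_\pm,\tau)$ containing $z$. By~\eqref{eq.angles}, the exponent it provides is at least $N/k=p$, so $|R_N(z)|\le3C(|z|/\tau)^p$. Using~\eqref{eq.terms} once more,
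$$
|R_p(z)|\le|R_N(z)|+\sum_{n=p}^{N-1}|a_nz^n|
\le\Big(3C+C\sum_{n\ge p}2^{-n}\Big)(|z|/\tau)^p\le4C(|z|/\tau)^p.
$$
\end{enumerate}

This proves the claim. Substituting the value of $\tau$ and applying Lemma~\ref{lemma.seq}, we get
\begin{equation}\label{eq.final}
|R_p(z)|\le4C(2A\mu_{kp}|z|)^p\le4C(2AH_k)^pM_p|z|^p,\qquad z\in T,\quad p\in\N.
\end{equation}
The constants $C$, $A$ and $k$ do not depend on $p$. Since also $|R_0|=|f|\le C$ in $T$, the proof is complete.
\end{proof}

The description of $\tilde{\mathcal A}_\M(G)$ in~\cite[Corollary~5.3]{JSS} follows at once.

\begin{coro}
Let $\M$ be as in Theorem~\ref{theo.main}, and let $\theta$ be a direction in $G$. A holomorphic function in $G$ belongs to $\tilde{\mathcal A}_\M(G)$ if, and only if, it is bounded in every $T\ll G$ and has an $\M$-asymptotic expansion in direction $\theta$.
\end{coro}

\begin{rema}
The given ray may also be a side of the sector. Let $0<r_0\le\infty$, and let $f$ be bounded and continuous in $\Delta(\alpha,r_0)$ and holomorphic in its interior. Suppose that~\eqref{eq.defi} holds in a segment $(0,r]$, with $r\le r_0$. For any integer $k\ge2$, the argument from~\eqref{eq.hyp} onwards applies to $D=\Delta(\alpha,r)$ and $T=\Delta((1-1/k)\alpha,r_0)$, and gives~\eqref{eq.final}. If $\hat f=0$, then $R_p=f$ for every $p$, and taking the infimum over $p\in\N_0$ we obtain
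$$
|f(z)|\le c_1e^{-M(1/(c_2|z|))},\qquad z\in\Delta((1-1/k)\alpha,r_0),
$$
with $c_1=4C$ and $c_2=2AH_k$. Up to a rotation, this is the \PL\ theorem of~\cite[Lemmas~3.2 and~3.4]{JSS}.

Under~\eqref{eq.admits}, the proof of Lemma~\ref{lemma.seq} allows any $c_2>2A(kb/a)^{1/\rho}$, since finitely many values of $p$ only affect $c_1$. In terms of the angular distance $\delta=|\alpha|/k$ to the opposite side, $c_2$ can thus be taken of order $\delta^{-1/\rho}$, as in~\cite[Remark~3.3]{JSS}. We do not attempt to optimize the constant in front of this power, nor to recover the exact types found in~\cite{FZ} for Gevrey sequences.
\end{rema}

\begin{rema}
Theorem~\ref{theo.main} covers sequences excluded from Theorem~\ref{theo.JSS}, such as $M_p=\prod_{j=0}^p\log(e+j)$. Moreover, the first inequality in~\eqref{eq.final} only uses logarithmic convexity. So, with no growth condition at all, the expansion propagates to each $T\ll G$ with $(M_{kp}^{1/k})_{p\in\N_0}$ in place of $\M$, where $k$ depends only on the angles involved.
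\end{rema}

\section{Necessity of moderate growth}\label{sec:nec}\label{sec.nec}

We finish by showing that the conclusion of Theorem~\ref{theo.main} fails, already in a half-plane, for every sequence without moderate growth.

\begin{prop}
Let $S=S(0,1)$ be the right half-plane. Suppose that $f\sim_\M\hat f$ in $S$ whenever $f$ is bounded and holomorphic in $S$ and has the $\M$-asymptotic expansion $\hat f$ in direction $0$. Then $\M$ has moderate growth.
\end{prop}

\begin{proof}
Let $X$ be the space of holomorphic functions $f$ in $S$ for which there is a series $\hat f$, necessarily unique, such that
$$
\|f\|:=\sup_{S}|f|+\sup_{p\in\N_0,\ x>0}\frac{|R_p(x)|}{2^pM_px^p}<\infty.
$$
By~\eqref{eq.coef}, the coefficients $a_n$ are continuous linear functionals on $X$, and hence so are the values $R_p(z)$. A Cauchy sequence in $X$ converges uniformly in $S$ and coefficientwise, and the bounds for the remainders pass to the limit. So $X$ is a Banach space.

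Put $\ep=1/32$ and $w=\ep+i\in S$. The sets
$$
X_j=\{f\in X:\ |R_p(w/t)|\le j^{p+1}M_pt^{-p}\ \text{ for all }p\in\N_0,\ t\ge1\},\qquad j\in\N,
$$
are closed, convex and symmetric, and by hypothesis they cover $X$. By Baire's theorem, one of them is a neighborhood of $0$. Hence there are $C>0$ and $B\ge16$ with
\begin{equation}\label{eq.Baire}
|R_p(w/t)|\le C\|f\|\,M_p(B/t)^p,\qquad f\in X,\quad p\in\N_0,\quad t\ge1.
\end{equation}

We test this inequality on powers of $\phi(z)=\ep/(z-i+\ep)$. Observe that $|\phi|\le1$ in $S$, that $|\phi|\le1/16$ in the strip $|\operatorname{Im}z|\le1/2$, and that $\phi(w)=1/2$. Fix $t\ge1$, let $N\in\N_0$ be the least integer with $16^N\ge e^{M(t)}$, and put $f(z)=\phi(tz)^N$. Cauchy's estimates in discs of radius $1/(2t)$ give
\begin{equation}\label{eq.Cauchy}
\frac{|f^{(n)}(x)|}{n!}\le16^{-N}(2t)^n\le2^nM_n,\qquad x\in\R,\quad n\in\N_0.
\end{equation}
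By Taylor's formula, $f\in X$ and $\|f\|\le2$, the series $\hat f$ being the Taylor series of $f$ at $0$.

Choose $p$ such that $(t/B)^p/M_p=e^{M(t/B)}$. This number is at least $1$, so $16^p\le B^p\le t^p/M_p\le16^N$, and $p\le N$. Since $|w|\le2$, the first inequality in~\eqref{eq.Cauchy} yields
$$
|R_p(w/t)|\ge2^{-N}-16^{-N}\sum_{n=0}^{N-1}4^n\ge2^{-N-1}.
$$
Comparing with~\eqref{eq.Baire}, we find $e^{M(t/B)}\le4C\,2^N\le8Ce^{M(t)/4}$. In particular,
$$
e^{2M(t/B)}\le(8C)^2e^{M(t)},\qquad t\ge1.
$$
Now let $p,q\in\N_0$ be any integers with $t:=m_{p+q}\ge1$. By~\eqref{eq.attained},
$$
\frac{(t/B)^{p+q}}{M_pM_q}\le e^{2M(t/B)}\le(8C)^2\frac{t^{p+q}}{M_{p+q}}.
$$
So $M_{p+q}\le(8C)^2B^{p+q}M_pM_q$ for all but finitely many pairs $(p,q)$. As $M_0=1$, moderate growth follows by enlarging $B$.
\end{proof}

\end{document}
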